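\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rigorous cluster bounds on multicritical points for spin glasses on the triangular and hexagonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duality analysis on finite clusters predicts the multicritical points of two-dimensional spin glasses very accurately, but it rests on an unproved hypothesis and has no error bound. We replace its equality of entropies by an inequality between a cluster of the $\pm J$ Ising model and a self-dual percolation cluster. With $p$ the probability of a ferromagnetic bond, we prove $p_c\ge 0.809008$ on the triangular lattice and $p_c\ge 0.908248$ on the hexagonal lattice. Below these values, correlations on the Nishimori line decay exponentially and there is no ferromagnetic order at any temperature. The best previous rigorous bounds known to us are $0.794659$ and $0.903950$. Among comparisons of this kind, the hexagonal value is optimal and the triangular value is within $0.0013$ of optimal. The bounds are one-sided, and they are much less precise than the nonrigorous estimates.
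\end{abstract}

\maketitle

\section{Introduction}

The multicritical point of a spin glass is the point at which ferromagnetic order appears along the Nishimori line \cite{N81}. In two dimensions it is also identified with the optimal error threshold of the toric code \cite{DKLP}. Its exact location is unknown for the $\pm J$ Ising model on the square, triangular and hexagonal lattices.

Most analytical work starts from a conjecture based on duality and the replica method \cite{NN,NO}. Ohzeki refined the conjecture by summing over the spins in a finite cluster \cite{O09}. He obtained $p_c=0.890813$, $0.835985$ and $0.932593$ on the three lattices. On the square lattice the estimate was later sharpened by graph polynomials \cite{OJ} and by numerical calculations of information measures \cite{WDZ}. Numerical estimates also exist for the other two lattices \cite{dQ,Lessing}. None of these methods proves an inequality for $p_c$.

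Rigorous knowledge is far weaker. To our knowledge, the best published lower bound on $p_c$ for these lattices is the information-percolation bound of Abbe and Boix-Adser\`a \cite{AB} and of Polyanskiy and Wu \cite{PW}, which improved an earlier bound \cite{AMMSS}. It treats one bond at a time, so it is the rigorous counterpart of the single-bond conjecture. The lesson of Ref.~\cite{O09} is that clusters should do better than single bonds.

In this paper we show that they do, at the level of proof, on the triangular and hexagonal lattices. The main ingredient is a comparison between a cluster with three boundary spins and a percolation cluster that can be partly connected. It reduces to an inequality in one variable, which we check by hand.

Section II recalls the conjecture and the known bound, and states the result. Section III explains how a cluster can be replaced, and Sec.~IV formulates the criterion. The two lattices are treated in Sec.~V. Section VI examines how far the technique can go, and Sec.~VII concludes.

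\section{Conventional Conjecture and Known Bound}

\subsection{Model}

The Boltzmann weight is $\exp(K\sum_{\langle ij\rangle}\xi_{ij}S_iS_j)$. The signs $\xi_{ij}$ are independent, and equal $+1$ with probability $p\in(1/2,1)$ and $-1$ with probability $q=1-p$. We write $\langle\cdots\rangle_K$ for the thermal average and $[\cdots]_{\rm av}$ for the average over $\xi$. We set
\begin{equation}
\theta=2p-1=\tanh K_p,\qquad \lambda=\theta^2 .
\end{equation}
The Nishimori line is $K=K_p$. We define $p_c$ as the infimum of those $p$ for which the magnetization on this line, with fixed boundary spins, does not vanish in the thermodynamic limit.

Both lattices can be divided into \emph{cells}, so that each bond belongs to exactly one cell. On the triangular lattice a cell is an up-pointing triangle. On the hexagonal lattice a cell is the three-legged star around a site of one sublattice. The three outer sites of a cell are its \emph{terminals}. In both cases the terminals form a triangular lattice, and the cells occupy its up-pointing triangles.

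Our domains are finite unions of cells. The boundary $B$ of a domain consists of the terminals that it shares with outside cells.

\subsection{Conjecture and single-bond bound}

For the triangular lattice, the conjecture of Ref.~\cite{NO} is
\begin{equation}
3H(p)-H\!\left(\frac{1+\theta^3}{2}\right)=1, \label{conj}
\end{equation}
where $H$ is the binary entropy in bits. Its solution is $p=0.835806$. In the language of Sec.~III, Eq.~(\ref{conj}) says that the couplings of one cell carry one bit of information about its terminal spins. A critical percolation cell carries the same amount.

The bound of Refs.~\cite{AB,PW} states that there is no order when $\lambda$ is below the bond percolation threshold. The threshold is $2\sin(\pi/18)$ on the triangular lattice and $1-2\sin(\pi/18)$ on the hexagonal lattice \cite{W81}. This gives $p_c\ge0.794659$ and $p_c\ge0.903950$, respectively.

\subsection{Result}

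\noindent\textbf{Theorem.} \emph{Let $\lambda_*=55/144$ on the triangular lattice and $\lambda_*=2/3$ on the hexagonal lattice. Suppose that $\lambda<\lambda_*$. Then there are finite constants $C$ and $\ell$, independent of the domain, such that}
\begin{eqnarray}
\left[\langle S_aS_b\rangle_{K_p}^2\right]_{\rm av}&\le& Ce^{-|a-b|/\ell}, \label{main1}\\
\left[\langle S_a\rangle_{K_p}^2\right]_{\rm av}&\le& Ce^{-{\rm dist}(a,B)/\ell}. \label{main2}
\end{eqnarray}
\emph{Here the boundary spins are free in Eq.~(\ref{main1}) and fixed to $+1$ in Eq.~(\ref{main2}). For every $K$, the quantities $|[\langle S_aS_b\rangle_K]_{\rm av}|$ and $|[\langle S_a\rangle_K]_{\rm av}|$ are at most the square roots of the respective right-hand sides. In particular,}
\begin{eqnarray}
p_c^{\rm TR}&\ge&\frac12+\frac{\sqrt{55}}{24}=0.809008\ldots,\\
p_c^{\rm HEX}&\ge&\frac12+\frac1{\sqrt6}=0.908248\ldots .
\end{eqnarray}

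\section{Improved Technique}

\subsection{Gauge transformation}

We use the standard reading of the Nishimori line as Bayesian inference \cite{N81,Iba}. Draw independent uniform signs $\sigma_i$ and put $\tau_{ij}=\sigma_i\sigma_j\xi_{ij}$. The conditional law of $\sigma$ given $\tau$ is the Gibbs measure with couplings $\tau$ at $K=K_p$.

Let $U=\sigma_a\sigma_b$ and $M=\mathbb E[U|\tau]$. The change of variables $S_i\to S_i\sigma_i$ gives $\langle S_aS_b\rangle_K^{\xi}=U\langle S_aS_b\rangle_K^{\tau}$, where the superscript indicates the couplings. Hence
\begin{eqnarray}
\left[\langle S_aS_b\rangle_{K_p}^2\right]_{\rm av}&=&\mathbb E[M^2], \label{g1}\\
\left|\left[\langle S_aS_b\rangle_K\right]_{\rm av}\right|&=&\left|\mathbb E\left[M\langle S_aS_b\rangle_K^{\tau}\right]\right|\le\sqrt{\mathbb E[M^2]}. \label{g2}
\end{eqnarray}
For fixed boundary spins, we set $\sigma_i=1$ on $B$ and $U=\sigma_a$. The same formulas then hold for $\langle S_a\rangle$. It is therefore enough to bound $\mathbb E[M^2]$. By Jensen's inequality, revealing additional information can only increase this quantity.

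\subsection{Replacement of a cell}

The \emph{state} $c$ of a cell is its triple of terminal spins up to a global flip. There are four states. Given all the terminal spins, the couplings $\tau$ in different cells are independent. The law of those in one cell depends only on its state. Each cell is thus a channel $W(y|c)$, whose output $y$ is its triple of couplings. For a star, $W$ includes the average over the central spin.

Let $\pi$ be a probability vector on the four states. Let $u$ be a real vector with $\sum_cu_c=0$, such that $u_c=0$ whenever $\pi_c=0$. For any channel $W$ define
\begin{equation}
Q_W(\pi,u)=\sum_y\frac{\left(\sum_cu_cW(y|c)\right)^2}{\sum_c\pi_cW(y|c)}, \label{Q}
\end{equation}
with $0/0=0$. We say that $V$ \emph{dominates} $W$ if $Q_W\le Q_V$ for all such $\pi$ and $u$. This is the $\chi^2$ form of the ``less noisy'' order \cite{MP}.

It suffices to check domination for strictly positive $\pi$. Indeed, we may replace $\pi_c$ by $(1-\epsilon)\pi_c+\epsilon/4$ and let $\epsilon\to0$. A term whose denominator tends to zero has numerator identically zero, and the other terms are continuous.

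The next lemma is the replacement argument behind Refs.~\cite{AB,PW}, written for a cell.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $U$ be a function of the terminal spins. If the channel $W$ of one cell is replaced by a channel that dominates it, then $\mathbb E[\mathbb E(U|\text{outputs})^2]$ does not decrease. The channels of the other cells are arbitrary.}

\medskip\noindent\emph{Proof.} Condition on the outputs $R$ of the other cells. Put $\mu=\mathbb E[U|R]$, $\pi_c=\mathbb P(c|R)$ and $u_c=\mathbb E[(U-\mu)1_c|R]$, where $1_c$ indicates that the cell is in state $c$. Given $c$, the output $y$ is independent of $(U,R)$. Therefore
\begin{equation}
\mathbb E[U|R,y]=\mu+\frac{\sum_cu_cW(y|c)}{\sum_c\pi_cW(y|c)} .
\end{equation}
Square this and average over $y$. The cross term vanishes because $\sum_cu_c=0$, and the result is $\mu^2+Q_W(\pi,u)$. None of $\mu$, $\pi$ and $u$ depends on $W$. $\square$

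\medskip
Equation (\ref{conj}) compares two channels through one number, evaluated at the uniform $\pi$. Lemma 1 shows what is needed for a proof: a comparison for every $\pi$ that the rest of the lattice might produce.

\section{Formulation}

\subsection{Self-dual percolation cell}

Our reference channel $V$ acts in one of the following ways, and reports which one it chose.
\begin{itemize}
\item With probability $P_3$ it connects all three terminals and reveals $c$.
\item For each of the three pairs $\{i,j\}$ of terminals, with probability $P_2$ it connects only that pair and reveals $\sigma_i\sigma_j$.
\item With probability $P_0=1-P_3-3P_2$ it connects nothing and reveals nothing.
\end{itemize}
If all cells are of this type, $\mathbb E(\sigma_a\sigma_b|\text{outputs})^2$ equals one when $a$ and $b$ are connected, and zero otherwise. The same holds for $\sigma_a$ and connection to $B$.

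Planar duality exchanges $P_3$ and $P_0$, so the model is self-dual when $P_3=P_0$ \cite{Ziff}. We use one external theorem. It is a special case of the criticality theorem of Bollob\'as and Riordan \cite{BR}; see also the earlier work of Chayes and Lei \cite{CL} on this model.

\medskip\noindent\textbf{Percolation theorem.} \emph{Place independent cells with $P_3=P_0>0$ and $P_2>0$ on the up-pointing triangles of the triangular lattice. Then remove the connections of each cell independently with probability $\eta>0$. The probability that a given terminal is connected to distance $n$ decays exponentially in $n$.}

\subsection{Criterion}

Define, for $0<x<1$,
\begin{equation}
L(x)=\frac{P_3}{x}+\begin{cases}4P_2,& x\le1/2,\\[3pt] \dfrac{P_2}{x(1-x)},& x\ge1/2 .\end{cases} \label{L}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{For strictly positive $\pi$, we have $Q_V(\pi,u)\ge\sum_cL(\pi_c)u_c^2$.}

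\medskip\noindent\emph{Proof.} Label the states $1,\dots,4$ so that $\pi_1$ is the largest weight. Each product $\sigma_i\sigma_j$ splits the four states into two pairs, and the three products give the three possible splittings. Put $r_k=\pi_1+\pi_k$ for $k=2,3,4$. Then Eq.~(\ref{Q}) reads
\begin{equation}
Q_V=P_3\sum_c\frac{u_c^2}{\pi_c}+P_2\sum_{k=2}^4\frac{(u_1+u_k)^2}{r_k(1-r_k)} . \label{QV}
\end{equation}
Since $\sum_cu_c=0$,
\begin{equation}
\sum_{k=2}^4(u_1+u_k)^2=\sum_cu_c^2 .
\end{equation}
If $\pi_1\le1/2$, the claim follows from $r_k(1-r_k)\le1/4$. If $\pi_1>1/2$, then $r_k\ge\pi_1>1/2$, so
\begin{equation}
\frac1{r_k(1-r_k)}\ge\frac1{\pi_1(1-\pi_1)}\ge4 .
\end{equation}
We use the middle expression as the coefficient of $u_1^2$, and $4$ as the coefficient of each other $u_c^2$. $\square$

\medskip
We shall see that both spin-glass cells have a diagonal form,
\begin{equation}
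Q_W(\pi,u)=\sum_cA(\pi_c)u_c^2 . \label{diag}
\end{equation}
By Lemma 2, $V$ then dominates $W$ as soon as
\begin{equation}
A(x)\le L(x)\qquad(0<x<1). \label{crit}
\end{equation}
We need to satisfy this inequality with $P_3=P_0$, that is, with $2P_3+3P_2=1$.

\section{Derivations of the Bounds}

\subsection{Hexagonal lattice}

The two outputs $\pm(\tau_{01},\tau_{02},\tau_{03})$ of a star have the same likelihood in every state. Merging them does not change $Q_W$, so we may regard $y$ as one of the four states. Then
\begin{equation}
W(y|c)=\begin{cases}p^3+q^3=(1+3\lambda)/4,&y=c,\\ pq=(1-\lambda)/4,&y\ne c.\end{cases}
\end{equation}
The term $y=c$ of Eq.~(\ref{Q}) has numerator $\lambda^2u_c^2$ and denominator $(1-\lambda)/4+\lambda\pi_c$. Equation (\ref{diag}) therefore holds with
\begin{equation}
A_{\rm HEX}(x)=\frac{4\lambda^2}{1-\lambda+4\lambda x}. \label{AH}
\end{equation}

Take $\lambda=2/3$, and choose
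\begin{equation}
P_3=P_0=\frac38,\qquad P_2=\frac1{12}.
\end{equation}
For all $0<x<1$ we have $L(x)\ge 3/(8x)+1/3$, and
\begin{equation}
\frac3{8x}+\frac13-\frac{16}{3(1+8x)}=\frac{(8x-3)^2}{24x(1+8x)}\ge0 .
\end{equation}
This proves Eq.~(\ref{crit}) at $\lambda=\lambda_*$.

\subsection{Triangular lattice}

Identify a state with the triple $(\sigma_1\sigma_2,\sigma_2\sigma_3,\sigma_3\sigma_1)$. The eight outputs are the four unfrustrated triples $c$ and the four frustrated triples $-c$.
\begin{itemize}
\item The output $c$ has likelihood $p^3$ in state $c$, and $pq^2$ in each other state.
\item The output $-c$ has likelihood $q^3$ in state $c$, and $p^2q$ in each other state.
\end{itemize}
Using $p^2-q^2=\theta$ and $\sum_cu_c=0$, we obtain Eq.~(\ref{diag}) with
\begin{eqnarray}
A_{\rm TR}(x)&=&\frac{p\theta^2}{q^2+\theta x}+\frac{q\theta^2}{p^2-\theta x}\nonumber\\
&=&\frac{4+4\lambda(3-4x)}{(1-\lambda)^2/\lambda+16x(1-x)} . \label{AT}
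\end{eqnarray}

Take $\lambda=55/144$, and choose
\begin{equation}
P_3=P_0=\frac13,\qquad P_2=\frac19 .
\end{equation}
Then $(1-\lambda)^2/\lambda=7921/7920>1$. The numerator of Eq.~(\ref{AT}) is positive, so
\begin{equation}
9A_{\rm TR}(x)\le\frac{36+\frac{55}{4}(3-4x)}{1+16x(1-x)} . \label{AT2}
\end{equation}

For $x\le1/2$ we have $9L(x)=(3+4x)/x$. After clearing denominators, it is enough to prove the nonnegativity of
\begin{eqnarray}
g_1&=&(3+4x)\{1+16x(1-x)\}\nonumber\\
&&-x\left\{36+\tfrac{55}{4}(3-4x)\right\}\nonumber\\
&=&(1-2x)(1-4x)(3-8x)+\tfrac14x(3-4x).
\end{eqnarray}
The second term in the last line is positive on $(0,1/2]$. The first is negative only for $1/4<x<3/8$. On that interval
\[
1-2x\le\tfrac12,\quad |(1-4x)(3-8x)|\le\tfrac18,\quad x(3-4x)\ge\tfrac12 .
\]
Hence $g_1\ge-1/16+1/8>0$ there.

For $x\ge1/2$ we have $9L(x)=(4-3x)/\{x(1-x)\}$. Put $x=(1+t)/2$ with $0\le t<1$. Clearing denominators and multiplying by four, we need the nonnegativity of
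\begin{eqnarray}
g_2&=&2(5-3t)(5-4t^2)\nonumber\\
&&-(1-t^2)\left\{36+\tfrac{55}{4}(1-2t)\right\}\nonumber\\
&=&\tfrac14(1-5t)^2+\tfrac72t^2(1-t).
\end{eqnarray}
Both terms are nonnegative. This proves Eq.~(\ref{crit}) at $\lambda=\lambda_*$.

\subsection{Proof of the theorem}

Let $W_*$ be the cell channel at $\lambda_*$. We have found, for each lattice, a self-dual $V$ that dominates $W_*$.

For $\lambda<\lambda_*$, the channel $W$ is obtained from $W_*$ by flipping each of the three couplings independently with probability $\delta$, where $1-2\delta=\sqrt{\lambda/\lambda_*}$. Every pattern of flips has probability at least $\delta^3$. Put $\eta=8\delta^3>0$. Then $W$ is a mixture of the uniform output, with weight $\eta$, and of copies of $W_*$ with permuted outputs, with total weight $1-\eta$.

The form (\ref{Q}) is convex in $W$, because $v^2/w$ is jointly convex for $w>0$. It vanishes for the uniform output and is unchanged by permuting outputs. Therefore
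\begin{equation}
Q_W\le(1-\eta)Q_{W_*}\le(1-\eta)Q_V=Q_{V_\eta},
\end{equation}
where $V_\eta$ is the cell $V$ with its connections removed with probability $\eta$.

Suppose first that $a$ and $b$ are terminals. We apply Lemma 1 to the cells one after another, replacing each $W$ by $V_\eta$. This gives
\begin{equation}
\mathbb E[M^2]\le\mathbb P_{V_\eta}(a\leftrightarrow b). \label{perc}
\end{equation}
For fixed boundary spins, the right-hand side is $\mathbb P_{V_\eta}(a\leftrightarrow B)$. By the percolation theorem these probabilities decay exponentially, uniformly in the domain.

If $a$ or $b$ is the center of a star, we first reveal the signs $\xi$ on that star, which can only increase $\mathbb E[M^2]$. The central spin is then a known sign times one of its terminal spins, and the cell is fully connected. We apply Lemma 1 to the remaining cells. The event in Eq.~(\ref{perc}) becomes a connection from one of the three terminals of the star, which only changes the constant $C$.

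Equations (\ref{g1}) and (\ref{g2}) now give all the statements of the theorem. $\square$

\section{Performance of Improvement}

\subsection{Multicritical point}

Table \ref{tab} compares the bounds with the nonrigorous estimates. Measured against the values of Ref.~\cite{O09}, the theorem removes about $35\%$ of the gap left by the single-bond bound on the triangular lattice. On the hexagonal lattice it removes about $15\%$.

\begin{table}[tb]
\begin{tabular}{lll}
\hline
 & Triangular & Hexagonal\\
\hline
Single-bond bound \cite{AB,PW} & $0.794659$ & $0.903950$\\
Present bound & $0.809008$ & $0.908248$\\
Limit from Sec.~VI\,B & $0.81024$ & $0.908248$\\
\hline
Cluster duality \cite{O09} & $0.835985$ & $0.932593$\\
Transfer matrix \cite{dQ} & $0.8355(5)$ & $0.9325(5)$\\
Monte Carlo \cite{Lessing} & $0.8367(3)$ & $0.9346(7)$\\
\hline
\end{tabular}
\caption{Rigorous lower bounds on $p_c$ (first two rows), the largest value that the present type of comparison could reach (third row), and nonrigorous estimates (last three rows).}
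\label{tab}
\end{table}

\subsection{Optimality}

Suppose that some percolation cell with $P_3\le P_0$ dominates $W$. We allow it to have three different pair probabilities. The form (\ref{diag}) is invariant under permutations of the terminals, and $Q_V$ is linear in the probabilities. Averaging over permutations, we may therefore take the three pair probabilities equal.

Now choose
\begin{equation}
\pi=\left(\tfrac38,\tfrac38,\tfrac18,\tfrac18\right),\qquad u=(1,-1,0,0).
\end{equation}
Then $Q_W=2A(3/8)$, while Eq.~(\ref{QV}) gives
\begin{equation}
Q_V=\tfrac{16}3P_3+8P_2=\tfrac83(1+P_3-P_0)\le\tfrac83 .
\end{equation}
So $A(3/8)\le4/3$ is necessary.

On the hexagonal lattice this condition is $6\lambda^2\le2+\lambda$, or $\lambda\le2/3$. Our value is thus the best possible. On the triangular lattice it is $14\lambda^2+5\lambda\le4$, or $\lambda\le(\sqrt{249}-5)/28$. This corresponds to $p\le0.81024$. A substantial further gain by this method requires larger clusters.

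The partial connections are essential. Contraction coefficients for observations of several spins have been used before \cite{PW,GP}, but they compare a cell with one that reveals everything or nothing. This is the case $P_2=0$, $P_3\le1/2$. Testing it with $\pi=(\frac12,\frac12,0,0)$ and the same $u$ gives $A(1/2)\le1$. That means $\lambda\le1/3$ on the triangular lattice and $\lambda\le(1+\sqrt{17})/8\approx0.640$ on the hexagonal lattice. Both values are worse than the single-bond bound.

The idea of comparing small subgraphs through random partitions of their boundary sites is due to Wierman, whose substitution method applies it to two percolation models \cite{W90}. The new step here is the domination of a spin-glass cell by a self-dual percolation cell, through Lemma 2 and Sec.~V.

\subsection{Phase diagram}

The cluster duality analysis fails to give the phase boundary below the Nishimori line \cite{O09}. Our bounds are uniform in $K$, by Nishimori's inequality (\ref{g2}). The entire ferromagnetic phase, including its zero-temperature limit, therefore lies in $p\ge0.809008$ on the triangular lattice and in $p\ge0.908248$ on the hexagonal lattice.

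The proof is unchanged if the terminals on two opposite sides of a square domain are tied into two spins and $U$ is their product. This is the logical bit of a planar code \cite{DKLP}. Its optimal guess is then exponentially close to a coin toss when the error rate $1-p$ exceeds $19.10\%$ on the triangular spin lattice, or $9.18\%$ on the hexagonal one.

\section{Conclusion}

We have obtained a rigorous version of the cluster approach for the elementary cells of the triangular and hexagonal lattices. The equality of entropies in the duality conjecture is replaced by the inequality (\ref{crit}). This improves the best rigorous lower bounds on $p_c$ known to us on both lattices.

The result falls short of locating the multicritical points. It gives no new upper bound on $p_c$ and nothing new for the square lattice. It does not test the digits predicted in Ref.~\cite{O09}. Lemma 1 and its proof hold for clusters with any number of terminals, so the larger clusters of that work are natural candidates for better bounds. The remaining difficulty is to verify domination when the quadratic form is no longer diagonal.

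\end{document}
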